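\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}{Question}

\title[Fake lens spaces and hypersurface singularities]{Fake lens spaces of dimension $5$ and isolated hypersurface singularities}
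\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S25, 32S55, 57R67, 53C25, 11G16}
\keywords{Fake lens space, link of a singularity, Sasakian, Reidemeister torsion, Siegel unit}

\begin{document}

\begin{abstract}
We study which smooth free actions of a group of prime order $p$ on $S^5$ come from complex geometry. First, for $p\geq 11$, we prove that such an action occurs on the link of an isolated hypersurface singularity if and only if its Reidemeister torsion is cyclotomic. Hence all the actions occur exactly when the real cyclotomic field of conductor $p$ has class number one. Second, for $p\geq 5$, we prove that every fake lens space with the torsion and the Pontryagin class of a lens space is a quotient of a Brieskorn sphere, and carries a negative Sasakian structure.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

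The subject of this paper is the smooth free actions on $S^5$ of a group $G$ of prime order $p$. The orbit space of such an action is called a {\it fake lens space}. For odd $p$ these manifolds were classified by Browder, Petrie and Wall \cite{BPW}, \cite[Chapter 14E]{W}, in terms of the Reidemeister torsion $\Delta$ and the $\rho$-invariant. We review the classification in Section \ref{sec:invariants}. The torsion ranges over a family of rank $(p-3)/2$, and for each value of the torsion the $\rho$-invariant ranges over a family of rank $(p-1)/2$. Only finitely many of these manifolds are lens spaces. The others are produced by surgery, which does not provide a geometric model for them.

The classical source of explicit non-linear actions is singularity theory. Call a free action of $G$ on $S^5$ a {\it hypersurface action} if it is equivariantly diffeomorphic to the action on the link of an isolated hypersurface singularity $(Y,0)\subset(\CC^4,0)$ induced by a holomorphic action of $G$ on $(Y,0)$.

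\begin{question}\label{q:main}
Which free actions of $G$ on $S^5$ are hypersurface actions?
\end{question}

For $p=2$ all of them are: there are four smooth free involutions, and they occur on the Brieskorn spheres $\Sigma(d,2,2,2)$ (see \cite{GT1}). For odd $p$, actions on Brieskorn spheres go back to Orlik, who used them for the following result.

\begin{theorem}[\cite{O}]
For each prime $p$, an odd-dimensional homotopy sphere which bounds a parallelizable manifold carries a free action of $\ZZ_p$.
\end{theorem}

This concerns the spheres that occur, and leaves aside which actions on a given sphere occur. We know of no earlier answer to Question \ref{q:main} for any $p\geq5$.

We answer Question \ref{q:main} for all $p\geq 11$ in Theorem \ref{thm:main}: an action is a hypersurface action if and only if its torsion is {\it cyclotomic}, that is, a product of powers of the numbers $1-\zeta^k$, where $\zeta=e^{2\pi i/p}$. There is no restriction on the homotopy type, on the Pontryagin class or on the $\rho$-invariant. By a theorem of Kummer, it follows that all free actions are hypersurface actions if and only if the class number $h_p^+$ of $\QQ(\zeta+\zeta^{-1})$ equals one. This holds for $p\leq151$ by \cite{Mi}, and fails for $p=163$.

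\medskip

Question \ref{q:main} is related to two general existence problems: to describe the manifolds which are links of isolated singularities \cite{Ko}, and those which admit Sasakian structures \cite{BG}.

\begin{question}\label{q:links}
Which fake lens spaces are links of isolated singularities? Which of them admit Sasakian structures?
\end{question}

The restrictions of \cite{DH} on the rational cohomology of a link say nothing in this case. Nor does the underlying contact structure give an obstruction, in view of the next theorem.

\begin{theorem}[\cite{GT2}]
A closed spin $5$-manifold whose fundamental group has odd prime order admits a contact structure.
\end{theorem}

Our results on Question \ref{q:links} are the following. If $p\geq 11$ and $h_p^+=1$, then every fake lens space is the link of an isolated singularity (Corollary \ref{cor:class-number}). For every $p\geq5$, each fake lens space with the torsion and the Pontryagin class of a lens space is a quotient of a Brieskorn sphere with pairwise coprime exponents, and so is Sasakian (Theorem \ref{thm:brieskorn}). In other words, Brieskorn spheres realize the whole orbit of a lens space under the surgery obstruction group $L_6^s(G)$.

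All our singularities have the form
 $$
 (x^\alpha+y^\beta+z^\gamma)^r+t^s+\prod_{i=0}^k(x^{m_i}-y^{n_i})=0 .
 $$
Under suitable coprimality conditions the factors of the product do not affect the homology of the link, and we use them to prescribe the torsion. The main step is to prescribe $\rho$ exactly. We move one pair $(m_0,n_0)$ by a congruence subgroup of $\SL_2(\ZZ)$, and show that $\rho$ changes by periods of Siegel units. An integrality argument of Kubert and Lang \cite[Chapter 4]{KL} then shows that these periods generate the whole lattice allowed by surgery theory. That signature defects are governed by Dedekind sums and modular transformation laws is well known \cite{HZ}, \cite{At}. Our description of the links is a variant of the product of knots of Kauffman and Neumann \cite{KN}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fake lens spaces and their invariants}\label{sec:invariants}
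%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $p\geq5$ is a prime. We fix a non-trivial character $\chi$ of $G$. A function on a $G$-space has {\it weight} $k\in\FF_p$ if it transforms by $\chi^k$. Fractions in weights and in exponents of $\zeta$ are taken in $\FF_p$. We write $L(a,b,c)$ for the quotient of $S^5\subset\CC^3$ by the linear action with weights $a,b,c$, and we put $\cC=\FF_p^*/\{\pm1\}$.

Let $N=S^5/G$ be an oriented fake lens space. Its fundamental class $[N]\in H_5(G,\ZZ)\cong\FF_p$ and its Pontryagin class define $\kappa(N)\in\cC$ and $\nu(N)\in\FF_p$ by
 $$
 [N]=\pm\kappa(N)^{-1}[L(1,1,1)],\qquad p_1(N)=\nu(N)\,c_1(\chi)^2 .
 $$
For $L(a,b,c)$ we have $\kappa=abc$ and $\nu=a^2+b^2+c^2$.

On the quotient $X$ of a finite free $G$-complex, $\chi$ defines a local system of rank one over $\QQ(\zeta)$. If $H_*(X,\chi)=0$, we say that $X$ is {\it acyclic}. It then has a Reidemeister torsion $\Delta(X)\in\QQ(\zeta)^*$, which we always consider up to factors $\pm\zeta^k$. We normalize it so that a circle with holonomy $\zeta^k\neq1$ has torsion $1-\zeta^k$. Thus
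 $$
 \Delta(L(a,b,c))=(1-\zeta^{1/a})(1-\zeta^{1/b})(1-\zeta^{1/c}).
 $$
We use two standard rules \cite{M1}, \cite{M2}. The torsion is multiplicative: $\Delta(X_1\cup X_2)\Delta(X_1\cap X_2)=\Delta(X_1)\Delta(X_2)$. If $X$ fibres over the circle, with fibre $F$ and monodromy $h$ on $H_*(F,\chi)$, then
 \begin{equation}\label{eq:mapping-torus}
 \Delta(X)=\prod_i\det\big(1-h\,|\,H_i(F,\chi)\big)^{(-1)^i}.
 \end{equation}

We write the $\rho$-invariant of \cite{AS}, \cite{W} as a vector $\rho(N)=(\rho_j(N))$, $1\leq j\leq(p-1)/2$, where $\rho_j\in\QQ$ is the coefficient of $\chi^j-\chi^{-j}$. If $Z$ is an oriented cobordism from $N$ to $N'$ over which the $G$-covering extends, then
 \begin{equation}\label{eq:rho-cobordism}
 \rho_j(N')-\rho_j(N)=\pm\sign(Z,\chi^j).
 \end{equation}
Here the right hand side is the signature of the Hermitian form $i\int\eta\wedge\bar\eta'$ on $H^3(Z,\partial Z,\chi^j)$, and the sign is a matter of convention.

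\begin{theorem}[{\cite{BPW}, \cite[Chapter 14E]{W}; see also \cite{MW}}]\label{thm:classification}
\mbox{}
\begin{enumerate}
\item $\Delta(N)=(1-\zeta)^3u$, where $u$ is a unit of $\ZZ[\zeta]$ whose residue modulo $1-\zeta$ is $\pm\kappa(N)^{-1}$. Every unit occurs.
\item If $N$ and $N'$ have the same fundamental class, torsion and $\rho$-invariant, then the two actions are equivariantly diffeomorphic.
\item If $N$ and $N'$ have the same fundamental class, torsion and Pontryagin class, then $\rho(N')-\rho(N)\in4\ZZ^{(p-1)/2}$.
\end{enumerate}
\end{theorem}

The smooth and the PL classifications agree in dimension $5$. Statement (3) is read off from the surgery exact sequence, as follows. There is a simple homotopy equivalence $N'\to N$. Its normal invariant lies in $H^4(N,\ZZ)\cong\FF_p$, and $48$ times this invariant is, up to sign, the difference of the Pontryagin classes. So it vanishes, and $N'$ is obtained from $N$ by the action of $L_6^s(G)$. The multisignatures of this group are the integer combinations of the characters $4(\chi^j-\chi^{-j})$.

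\begin{definition}
The torsion $\Delta(N)$ is {\it cyclotomic} if it lies in the group generated by the numbers $1-\zeta^k$, $k\in\FF_p^*$. Equivalently, $u$ is a cyclotomic unit.
\end{definition}

This condition does not depend on the choice of $\chi$.

\begin{proposition}\label{prop:kappa-nu}
Let $G$ act on $\CC^4$ with non-zero weights $a,b,c,e$. Let $f$ have weight $d\neq0$ and an isolated critical point, with link $S^5$. Then $N=S^5/G$ satisfies
 $$
 \kappa(N)=abce/d,\qquad \nu(N)=a^2+b^2+c^2+e^2-d^2 .
 $$
\end{proposition}

\begin{proof}
The manifold $N$ is the zero set of a transverse section of the line bundle $\chi^d$ on the lens space $S^7/G$. This gives $p_1(N)$. Since $L(a,b,c)$ is the zero set of a section of $\chi^e$, it also gives $e[N]=d[L(a,b,c)]$.
\end{proof}

Finally, we recall a signature formula. For $\theta\in\QQ/\ZZ$, represented in $[0,1)$, put $B_2(\theta)=\theta^2-\theta+\frac16$. Put also $\saw{\theta}=\theta-\frac12$ if $\theta\neq0$, and $\saw{0}=0$. Let $X$ be a closed oriented $4$-manifold, and let $S_i\subset X$ be closed oriented surfaces meeting transversally in double points. Let $\cL$ be a flat unitary line bundle on the complement, with holonomy $e^{2\pi i\theta_i}$ around $S_i$, where $Q\theta_i=0$ for some integer $Q>0$. We regard $X$ as an orbifold with isotropy $\ZZ_Q$ along each $S_i$ and $\ZZ_Q^2$ at the double points. Then $\cL$ is a flat bundle on this orbifold.

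\begin{proposition}[\cite{AS}, \cite{Ka}]\label{prop:signature}
In this situation
 $$
 \sign(X,\cL)=\sign X+2\sum_i\Big(B_2(\theta_i)-\frac16\Big)S_i^2+4\sum_{i<j}\saw{\theta_i}\saw{\theta_j}\,S_i\cdot S_j .
 $$
\end{proposition}

This is the difference of the orbifold signature formulas for $\cL$ and for the trivial bundle. The contributions of the surfaces and of the double points are evaluated by
 $$
 \sum_{l=1}^{Q-1}\frac{e^{2\pi il\theta}-1}{\sin^2(\pi l/Q)}=2Q^2\Big(B_2(\theta)-\frac16\Big),\qquad
 \sum_{l=1}^{Q-1}e^{2\pi il\theta}\cot\frac{\pi l}{Q}=-2iQ\saw{\theta}.
 $$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The torsion of a hypersurface action}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we establish the necessary condition.

\begin{theorem}\label{thm:obstruction}
The torsion of a hypersurface action is cyclotomic.
\end{theorem}

\begin{proof}
Embedding the germ equivariantly, we may assume that $G$ acts unitarily on $\CC^4$ and that $Y=\{f=0\}$, where $f$ has some weight. Since $G$ acts freely on the link, the fixed subspace of $\CC^4$ meets $Y$ only at the origin, so it has dimension at most one. Let $S^\circ$ be a small sphere $S^7$, with a tubular neighbourhood of the fixed circle removed if there is one. Then $S^\circ/G$ is a lens space of dimension $7$, or the product of a disc with a lens space of dimension $5$. In both cases its torsion is a product of numbers $1-\zeta^k$.

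Write $S^\circ/G$ as the union of a tubular neighbourhood of $N$ and its complement $E$. They meet along an oriented circle bundle over $N$, which is acyclic and has torsion $1$. Hence $E$ is acyclic and $\Delta(S^\circ/G)=\Delta(N)\Delta(E)$.

The map $(f/|f|)^p$ fibres $E$ over the circle \cite{M3}; note that the fixed circle is transverse to the pages. The preimage in $S^\circ$ of a fibre consists of $p$ Milnor fibres, possibly punctured, and the $p$-th power of the lifted monodromy is the Milnor monodromy. By the monodromy theorem, all the eigenvalues $\lambda$ which appear in (\ref{eq:mapping-torus}) are roots of unity, and $\lambda\neq1$ by acyclicity. The determinants are defined over $\QQ(\zeta)$, so they are products of norms of numbers $1-\lambda$ from $\QQ(\zeta,\lambda)$ to $\QQ(\zeta)$.

Let $l$ be the prime-to-$p$ part of the order of $\lambda$. The identity $\prod_{\xi^n=1}(1-\xi T)=1-T^n$ shows that the norm of $1-\lambda$ is $\pm\Phi_l(\zeta^k)$ for some $k$, where $\Phi_l$ is the cyclotomic polynomial. This is rational if $k=0$, and is a product of powers of numbers $1-\zeta^{k'}$ otherwise. Therefore $\Delta(N)$ is such a product times a rational number. As $\Delta(N)$ generates the ideal $(1-\zeta)^3$, the rational number is a power of $p=\prod_k(1-\zeta^k)$, up to sign.
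\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypersurface actions with prescribed torsion}\label{sec:torsion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we introduce our singularities and compute their torsion. Fix $a,b,c\in\FF_p^*$ and distinct primes $r,s\geq5$ different from $p$, and put $Q=prs$. Choose pairwise coprime positive integers $\alpha,\beta,\gamma$, prime to $Q$, such that
 $$
 \alpha a=\beta b=\gamma c=1/r\quad\text{in }\FF_p .
 $$
Let $G$ act on the coordinates $(x,y,z,t)$ of $\CC^4$ with weights $(a,b,c,1/s)$, and put
 $$
 u=x^\alpha+y^\beta+z^\gamma,\qquad f_0=u^r+t^s .
 $$

\begin{definition}\label{def:admissible}
Let $\psi=\prod_{i=0}^k(x^{m_i}-y^{n_i})$, and put $m=\sum m_i$, $n=\sum n_i$. We call $\psi$ {\it admissible} if
\begin{enumerate}
\item $n$ and all the $n_i$ are prime to $Q$, and $\gcd(\gamma m_i,n_i)=1$;
\item $am_i\equiv bn_i$ and $bn\equiv1\pmod p$, and $m_i\equiv n_i\pmod{rs}$;
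\item the slopes $m_i/n_i$ are distinct and greater than $\alpha/\beta$, and $n>r\beta$.
\end{enumerate}
\end{definition}

Any non-zero residues modulo $p$ with sum $1/b$ are the residues of the $n_i$ for some admissible $\psi$. Indeed, choose units modulo $rs$ whose sum is a unit, take for the $n_i$ large primes in the resulting classes modulo $Q$, and then take the $m_i$ large.

For admissible $\psi$, the polynomial $f=f_0+\psi$ has weight $1$. We denote its link by $M_\psi$ and put $N_\psi=M_\psi/G$. By (2) we have $m_jn_i\equiv m_in_j\pmod Q$. Hence $m$ is prime to $Q$, and so are the numbers
 \begin{equation}\label{eq:Di}
 D_i=\gamma\sum_j\min(m_jn_i,m_in_j)\equiv\gamma\, m\, n_i\pmod Q .
 \end{equation}

We need a model for $M_\psi$. For a small $\delta>0$, put
 $$
 B=\{|x|^{2\alpha}+|y|^{2\beta}\leq1\},\qquad B'=\{|u|^{2r}+|t|^{2s}\leq\delta\},
 $$
and let $W\subset\CC^4$ be the preimage of $B\times B'$ under the finite map $(x,y,u,t)$. Then $\partial W=\partial_1W\cup\partial_2W$, where $\partial_1W$ lies over $\partial B\times B'$ and $\partial_2W$ over $B\times\partial B'$. Let $S=\{u=t=0\}$, and let $\Sigma=S\cap\partial W$. This is the Brieskorn homology sphere $\Sigma(\alpha,\beta,\gamma)$, and $G$ acts on it freely, as a subgroup of the Seifert circle action. Let $K\subset\partial B'$ be the torus knot $u^r+t^s=0$. The manifold $M^{\out}=\{f_0=0\}\cap\partial_2W$ has boundary $\Sigma\times K$.

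For a small function $\varphi:\Sigma\to\CC$ of weight $1$, transverse to zero, define
 $$
 P(\varphi)=\{(q,u,t)\in\Sigma\times B'\;|\;u^r+t^s+\varphi(q)=0\}.
 $$
Its boundary is again identified with $\Sigma\times K$.

\begin{proposition}\label{prop:model}
Let $\psi$ be admissible. Then $f$ has an isolated critical point at the origin, and $M_\psi$ is equivariantly diffeomorphic to $P(\varphi)\cup M^{\out}$, where $\varphi$ is a rescaling of the restriction of $\psi$ to a small link of $S$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ act on $(x,y,z,t)$ by the factors $(\varepsilon^{1/\alpha},\varepsilon^{1/\beta},\varepsilon^{1/\gamma},\varepsilon^{r/s})$. The sets $\varepsilon W$ are the sublevel sets of an invariant semialgebraic function, so the link may be computed on $\partial(\varepsilon W)$, after rounding corners (see \cite{D}; the vector fields used there can be averaged over $G$). Rescaling, we have to study the zero set of $f_0+\psi_\varepsilon$ in $\partial W$, where $\psi_\varepsilon=\varepsilon^{-r}\psi(\varepsilon\,\cdot)$. By Definition \ref{def:admissible}(3),
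 \begin{equation}\label{eq:leading}
 \psi_\varepsilon=\pm\varepsilon^{n/\beta-r}\big(y^n+o(1)\big)
 \end{equation}
in $C^1$, and this tends to zero. On $\partial_2W$ and on its boundary, $f_0$ is transverse to zero. So this part of the zero set is a small perturbation of $M^{\out}$.

For small $\delta$, the map $(u,t):\partial_1W\to B'$ is a fibre bundle. Where $z\neq0$, the functions $x,y,u,t$ are local coordinates. Hence there is an equivariant trivialization $\partial_1W\cong\Sigma\times B'$ whose projection $\pi$ to $\Sigma$ preserves $x$ and $y$ outside a small neighbourhood of $\{z=0\}$. On that neighbourhood $y$ is bounded away from zero. Put $\varphi=\psi_\varepsilon|_\Sigma$. It is transverse to zero, since the curve $\psi=0$ on $S$ is reduced. By (\ref{eq:leading}), $\psi_\varepsilon=(\varphi\circ\pi)e^{H}$, where $H$ is an invariant function which vanishes near the zeros of $\varphi\circ\pi$ and is bounded in $C^1$ independently of $\varepsilon$.

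Consider the functions $f_0+(\varphi\circ\pi)e^{\mu H}$, $0\leq\mu\leq1$. We claim that they are all transverse to zero. At a zero with $f_0=0$ we have $\varphi\circ\pi=0$, and the claim follows from the transversality of $\varphi$. At a zero with $f_0\neq0$, we differentiate along the vector $V_\lambda=(\lambda u/r,\lambda t/s)$ tangent to $B'$, where $\lambda\in\CC$. The result is $f_0\cdot(\lambda-\mu\,dH(V_\lambda))$. If $\delta$ is small then $|dH(V_\lambda)|\leq|\lambda|/2$, so this derivative is onto as $\lambda$ varies. The claim gives an equivariant isotopy of the zero set to $P(\varphi)$, which extends over $\partial_2W$. As the transversality holds for all small $\varepsilon$, the singularity is isolated.
\end{proof}

Next we describe the projection $P(\varphi)/G\to\Sigma/G$. Over the zeros of $\varphi$ its fibre is a cone over $K$, that is, a disc. Let $E\subset\Sigma/G$ be the exterior of the link $\{\varphi=0\}/G$. Over $E$ we have a bundle whose fibre $F$ is the Milnor fibre of $u^r+t^s$. Let
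 $$
 w:H_1(E,\ZZ)\to\ZZ
 $$
be the winding number of $\varphi^p$. Since $\varphi$ has weight $1$, we have $\chi=\zeta^{w}$ on $E$. Along the lift of a loop, $\arg\varphi$ increases by $\vartheta=2\pi w/p$. We transport the fibre by $(u,t)\mapsto(e^{i\vartheta/r}u,e^{i\vartheta/s}t)$, and bring it back by the deck transformation. If $rr'=1+pl$, this multiplies $u$ by $e^{-2\pi iwl/r}$, and similarly for $t$. So the bundle is flat with monodromy $h^{w}$, where $h$ multiplies $u$ and $t$ by primitive roots of unity of orders $r$ and $s$. The characteristic polynomial of $h$ on $H^1(F)$ is
 $$
 \Phi(T)=\Phi_{rs}(T)=\frac{(1-T^{rs})(1-T)}{(1-T^r)(1-T^s)} .
 $$

Near the curve $y=0$, the surface $S$ has coordinates $(\tau,y)$ with $x=\tau^\gamma$. They are valid in the region $|y|^\beta<\frac12|x|^\alpha$, because $\gcd(\alpha,\gamma)=1$. In these coordinates the curve $\psi=0$ consists of the irreducible branches $\tau^{\gamma m_i}=y^{n_i}$. So the link $\varphi=0$ consists of $k+1$ cables of the knot $y=0$, lying on nested tori. Therefore $E$ is a union, along tori, of the following pieces:
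\begin{itemize}
\item three solid tori around $x=0$, $z=0$ and $y=0$, on whose cores $w$ takes the values $\gamma n$, $\alpha n$ and $\gamma m$;
\item the product of a pair of pants with the general Seifert fibre, on which $w=\alpha\gamma n$;
\item for each $i$, the product of a pair of pants with a parallel of the $i$-th cable, on which $w=D_i$.
\end{itemize}
Indeed, each of these circles is the quotient of a $G$-invariant circle in $\Sigma$, so $w$ is the order of $\psi$ along the corresponding branch on $S$. All the listed values are prime to $Q$.

Let $M_0$ be the link of $f_0=0$, which is the union of $M^{\out}$ and $\Sigma\times D^2$. The substitution $u=v^s$, $t=-v^r$ identifies $M_0$ with the Brieskorn manifold $\Sigma(\alpha,\beta,\gamma,s)$, which is a sphere \cite{Bri}.

\begin{proposition}\label{prop:torsion}
If $\psi$ is admissible, then $M_\psi$ is diffeomorphic to $S^5$, and
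 \begin{equation}\label{eq:torsion}
 \Delta(N_\psi)=\Delta(M_0/G)\,\frac{\Phi(\zeta^{\alpha\gamma/b})}{\Phi(\zeta^{\gamma/b})\,\Phi(\zeta^{\alpha/b})\,\Phi(\zeta^{\gamma/a})}\;\prod_{i=0}^k\Phi(\zeta^{\gamma n_i/a}).
 \end{equation}
\end{proposition}

\begin{proof}
As $\Phi(1)=1$, the map $h^D-1$ is invertible on $H^1(F,\ZZ)$ for every $D$ prime to $rs$. So the local system $H^1(F,\ZZ)$ has no cohomology on the preimages in $\Sigma$ of the above pieces, nor on their boundary tori. By the Leray spectral sequence, $P(\varphi)\to\Sigma$ is an integral homology equivalence. By Mayer--Vietoris, $M_\psi$ has the homology of $M_0$. It is simply connected \cite{M3}, hence diffeomorphic to $S^5$.

By multiplicativity, $\Delta(N_\psi)/\Delta(M_0/G)=\Delta(P(\varphi)/G)/\Delta(\Sigma/G)$. We compute this quotient piece by piece, using (\ref{eq:mapping-torus}). The tori and the neighbourhoods of the link components contribute $1$. A solid torus with $w=D$ on its core contributes $\det(1-\zeta^Dh^D|H_1(F))^{-1}=\Phi(\zeta^D)^{-1}$. The product of a pair of pants with a circle on which $w=D$ contributes $\Phi(\zeta^D)$. It remains to substitute $n\equiv1/b$, $m\equiv1/a$ and (\ref{eq:Di}).
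\end{proof}

\begin{proposition}\label{prop:all-torsions}
Suppose that each of $r$ and $s$ generates $\cC$. Let $N$ be a fake lens space with cyclotomic torsion and $\kappa(N)=abc/s$. Then $\Delta(N)=\Delta(N_\psi)$ for some admissible $\psi$.
\end{proposition}

\begin{proof}
Let $I\subset\ZZ[\cC]$ be the augmentation ideal. The map $[d]\mapsto1-\zeta^d$ sends $I$ onto the cyclotomic units. Followed by the residue modulo $1-\zeta$, it gives the standard isomorphism $I/I^2\cong\cC$.

Take an admissible $\psi_0$ with one factor, so that $n_0\equiv1/b$. By Proposition \ref{prop:kappa-nu} and Theorems \ref{thm:classification}(1) and \ref{thm:obstruction}, the quotient $\Delta(N)/\Delta(N_{\psi_0})$ is a cyclotomic unit with residue $\pm1$. So it comes from $I^2$, which by our hypothesis is the ideal generated by $([r]-1)([s]-1)$. The element $([r]-1)([s]-1)[d]$ is sent to $\Phi(\zeta^d)$, and
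 \begin{equation}\label{eq:norm}
 \prod_{d=1}^{(p-1)/2}\Phi(\zeta^d)=1 .
 \end{equation}
Using (\ref{eq:norm}) to remove negative exponents, we get $\Delta(N)/\Delta(N_{\psi_0})=\prod_{i=1}^k\Phi(\zeta^{d_i})$ with $d_i\in\FF_p^*$. The indices in (\ref{eq:norm}) have sum $(p^2-1)/8\not\equiv0\pmod p$. So, appending further copies of (\ref{eq:norm}), we can achieve $\sum d_i=0$. Now take an admissible $\psi$ with $n_0\equiv1/b$ and $n_i\equiv ad_i/\gamma$ for $i\geq1$, and apply (\ref{eq:torsion}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypersurface actions with prescribed $\rho$-invariant}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of Section \ref{sec:torsion}, with no assumption that $r$ or $s$ generates $\cC$. This section is devoted to the following result.

\begin{theorem}\label{thm:rho}
Let $\psi$ be admissible and let $\mathbf e\in\ZZ^{(p-1)/2}$. Then $(m_0,n_0)$ can be replaced by a pair congruent to it modulo $Q$, in such a way that the new polynomial $\psi'$ is admissible and
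 $$
 \rho(N_{\psi'})=\rho(N_\psi)+4\mathbf e .
 $$
\end{theorem}

By Propositions \ref{prop:kappa-nu} and \ref{prop:torsion}, such a replacement does not change the torsion or the Pontryagin class. The theorem will follow from Propositions \ref{prop:change} and \ref{prop:onto}.

We start by reducing to dimension $4$. Let $\psi,\psi'$ be admissible, and let $\varphi,\varphi'$ be as in Proposition \ref{prop:model}. Join them by a small function $\hat\varphi$ of weight $1$ on $\Sigma\times[0,1]$, transverse to zero. Let $\hat E\subset\Sigma/G\times[0,1]$ be the exterior of the surface $\{\hat\varphi=0\}/G$. The winding number $w$ is defined on $\hat E$. For $\theta\in\QQ/\ZZ$, let $\cL_\theta$ be the flat line bundle with holonomy $e^{2\pi i\theta w}$.

Let $\Omega\subset\QQ/\ZZ$ be the set of elements of order $rs$. For $\omega\in\Omega$, let $\epsilon(\omega)=\pm1$ be the sign of the Hermitian form $i\int\eta\wedge\bar\eta'$ on the line of $H^1(F,\CC)$ on which the monodromy is $e^{2\pi i\omega}$. Complex conjugation gives
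 \begin{equation}\label{eq:odd}
 \epsilon(-\omega)=-\epsilon(\omega).
 \end{equation}

\begin{proposition}\label{prop:leray}
The manifolds $N_\psi$ and $N_{\psi'}$ have the same fundamental class, and
 $$
 \rho_j(N_{\psi'})-\rho_j(N_\psi)=\pm\sum_{\omega\in\Omega}\epsilon(\omega)\sign(\hat E,\cL_{j/p+\omega}),
 $$
with a universal sign.
\end{proposition}

\begin{proof}
The manifold $Z=\big(P(\hat\varphi)\cup M^{\out}\times[0,1]\big)/G$ is a cobordism from $N_\psi$ to $N_{\psi'}$. The spaces $\Sigma/G$, $(\Sigma\times K)/G$ and $M_0/G$ are acyclic, and hence so is $M^{\out}/G$. Therefore the cohomology of $Z$ with coefficients in $\chi^j$ is that of $P(\hat\varphi)/G$. In the Leray spectral sequence of $P(\hat\varphi)/G\to\Sigma/G\times[0,1]$, only the first direct image contributes. It is the extension by zero of the local system $\cH$ with fibre $H^1(F,\CC)$, and
 $$
 \cH\otimes\chi^j=\bigoplus_{\omega\in\Omega}\cL_{j/p+\omega}.
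 $$
Thus $H^3(Z,\partial Z,\chi^j)=\bigoplus_\omega H^2(\hat E,\partial\hat E,\cL_{j/p+\omega})$. The bundle over $\hat E$ is flat with finite structure group. So these classes are represented by forms $\xi\wedge\eta_\omega$, where $\xi$ is a closed twisted $2$-form with compact support in the interior of $\hat E$, and $\eta_\omega$ is a closed eigenform of $h$ with compact support in the interior of $F$. Integration along the fibres shows that the summands are orthogonal, and that on each of them the form is $\epsilon(\omega)$ times a positive multiple of the intersection form of $\hat E$. We conclude by (\ref{eq:rho-cobordism}).
\end{proof}

To compute these signatures we use a resolution $X$ of $S/G$. The surface $S/G$ is weighted homogeneous, so it has a star-shaped resolution, with a central rational curve and three chains that correspond to $x=0$, $z=0$ and $y=0$. The third chain is toric in the coordinates $(\tau,y)$. The lattice of valuations $(\ord\tau,\ord y)$ is
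 $$
 \Lambda=\ZZ^2+\ZZ\cdot\tfrac1p(a/\gamma,\,b).
 $$
The chain is given by a unimodular subdivision of the sector between the ray through $(\beta,\alpha\gamma)$, which corresponds to the central curve, and the ray through $(0,1)$. We take a subdivision containing the vectors
 $$
 v_i=\tfrac1p(n_i,\gamma m_i),
 $$
which are primitive in $\Lambda$. The strict transform of the $i$-th branch of $\psi=0$ meets the curve of $v_i$ transversally at one point. We call these curves and the central curve the {\it nodes}. For a component $C$ of the divisor of $\psi^p$ on $X$, let $w_C$ be its multiplicity, which is the value of $w$ on its meridian. The strict transforms have $w_C=p$. The curve of a primitive vector $v=(v',v'')$ has multiplicity
 \begin{equation}\label{eq:w}
 w(v)=p\sum_j\min(\gamma m_jv',\,n_jv'').
 \end{equation}
The multiplicities of the nodes are $D_i$ and $\alpha\gamma n$. Put
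 $$
 T_X(\theta)=\frac12\sum_CB_2(\theta w_C)\,C^2+\sum_{C\cap C'\neq\emptyset}\saw{\theta w_C}\saw{\theta w_{C'}}.
 $$
The first sum runs over the exceptional curves, and the second over all the double points of the divisor of $\psi^p$. Let $X'$ be such a resolution for $\psi'$.

\begin{proposition}\label{prop:plumbing}
With a universal sign,
 $$
 \rho_j(N_{\psi'})-\rho_j(N_\psi)=\pm4\sum_{\omega\in\Omega}\epsilon(\omega)\,\big(T_{X'}-T_X\big)(j/p+\omega).
 $$
\end{proposition}

\begin{proof}
Take $X$ and $X'$ to be compact neighbourhoods of the exceptional sets, and glue them to the ends of $\Sigma/G\times[0,1]$. The resulting closed manifold contains the exceptional curves and one more closed surface, which is formed by $\{\hat\varphi=0\}/G$ and the strict transforms. We apply Proposition \ref{prop:signature} to $\cL_\theta$, with $\theta=j/p+\omega$.

We claim that the orbifolds $X$ and $X'$ have no second cohomology with coefficients in $\cL_\theta$. This cohomology is computed on the exceptional set, and only curves with $\theta w_C=0$ contribute. These are not nodes. Along a chain the multiplicities satisfy $w_{C_{l-1}}+w_{C_{l+1}}=-C_l^2\,w_{C_l}$, with multiplicity $0$ beyond a free end. If $\theta w$ vanished at two consecutive places, it would vanish at the adjacent node. Hence the curves with $\theta w_C=0$ are disjoint, and on each of them $\cL_\theta$ is a non-trivial local system on $\CC^*$. This proves the claim.

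By additivity, the twisted signature of the closed orbifold is $\sign(\hat E,\cL_\theta)$. Proposition \ref{prop:signature} gives
 $$
 \pm\sign(\hat E,\cL_\theta)=4T_{X'}(\theta)-4T_X(\theta)+c_1+c_2B_2(p\theta),
 $$
where $c_1,c_2$ do not depend on $\theta$. The last two terms are even functions of $\omega$. By (\ref{eq:odd}) they disappear from the sum in Proposition \ref{prop:leray}.
\end{proof}

Now we identify the contribution of a chain. For $(\xi,\eta)\in(\frac1Q\ZZ/\ZZ)^2$ non-zero, with $0\leq\xi<1$, the Siegel unit is
 \begin{equation}\label{eq:siegel}
 g_{\xi,\eta}(\mathsf z)=q^{B_2(\xi)/2}\prod_{l\geq0}\big(1-q^{l+\xi}e^{2\pi i\eta}\big)\prod_{l\geq1}\big(1-q^{l-\xi}e^{-2\pi i\eta}\big),\qquad q=e^{2\pi i\mathsf z}.
 \end{equation}
It has no zeros on the upper half plane, and it is a modular function of level $12Q^2$ \cite[Chapter 2]{KL}. Let $A_{\xi,\eta}$ be the primitive of $\frac1{2\pi}d\arg g_{\xi,\eta}$ for which $A_{\xi,\eta}(\mathsf z)-\frac12B_2(\xi)\operatorname{Re}\mathsf z$ tends to $0$ as $\operatorname{Im}\mathsf z\to\infty$. Then
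 \begin{align}
 A_{\xi,\eta}(\mathsf z+1)&=A_{\xi,\xi+\eta}(\mathsf z)+\tfrac12B_2(\xi),\label{eq:T}\\
 A_{\xi,\eta}(-1/\mathsf z)&=A_{\eta,-\xi}(\mathsf z)-\saw{\xi}\saw{\eta}.\label{eq:S}
 \end{align}
The first formula is clear from (\ref{eq:siegel}), and the second is \cite[Lemmas 4 and 5]{Bru}.

View the upper half plane as the space of homomorphisms $\iota:\Lambda\to\CC$, up to scalars, such that $\operatorname{Im}(\iota(e)/\iota(e'))>0$ for positive bases $\fB=(e,e')$ of $\Lambda$. For a non-zero homomorphism $\lambda:\Lambda\to\frac1Q\ZZ/\ZZ$, put
 $$
 A_\lambda^{\fB}(\iota)=A_{\lambda(e'),-\lambda(e)}\big(\iota(e)/\iota(e')\big).
 $$
Let $e,e',e''$ be consecutive vectors of a unimodular subdivision, and let $C$ be the curve of $e'$. Then $e+e''=-C^2e'$, so $\iota(e)/\iota(e')=-C^2-\iota(e'')/\iota(e')$. From (\ref{eq:T}) and (\ref{eq:S}) we get
 \begin{equation}\label{eq:step}
 A_\lambda^{(e',e'')}-A_\lambda^{(e,e')}=\tfrac12B_2(\lambda(e'))\,C^2+\saw{\lambda(e')}\saw{\lambda(e'')}.
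 \end{equation}
These are precisely the terms of $T_X$, so the sum along a chain telescopes. Also, by (\ref{eq:T}),
 \begin{equation}\label{eq:twist}
 A_\lambda^{(e+le',e')}-A_\lambda^{(e,e')}=\tfrac l2B_2(\lambda(e')),\qquad l\in\ZZ .
 \end{equation}

Let $\Gamma\subset\SL(\Lambda)$ be the principal congruence subgroup of level $12\gamma Q^2$. For $\sigma\in\Gamma$, the number
 $$
 \Pi_\lambda(\sigma)=A_\lambda^{\sigma\fB}(\iota)-A_\lambda^{\fB}(\iota)=A_\lambda^{\fB}(\iota\circ\sigma)-A_\lambda^{\fB}(\iota)
 $$
is a period of the argument of a $\Gamma$-invariant function. It is an integer which depends neither on $\iota$ nor on $\fB$, and $\Pi_\lambda:\Gamma\to\ZZ$ is a homomorphism.

We use $\Gamma$ to move $v_0$. Let $e_-$ and $e_+$ be the vectors preceding and following $v_0$ in the subdivision. After a refinement, their curves are exceptional and are not nodes. Let $\ell_\pm:\Lambda\to\ZZ$ be the linear form which agrees with (\ref{eq:w}) on the cone spanned by $v_0$ and $e_\pm$. Then
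 \begin{equation}\label{eq:bend}
 \ell_-(v_0)=\ell_+(v_0)=D_0,\qquad \ell_-(e_-)-\ell_+(e_-)=\pm p .
 \end{equation}
Define a homomorphism $R=(R_j):\Gamma\to\ZZ^{(p-1)/2}$ by
 $$
 R_j=\sum_{\omega\in\Omega}\epsilon(\omega)\big(\Pi_{(j/p+\omega)\ell_-}-\Pi_{(j/p+\omega)\ell_+}\big).
 $$

\begin{proposition}\label{prop:change}
Let $\sigma\in\Gamma$ be such that $\sigma v_0$ lies in the open cone spanned by $e_-$ and $e_+$. Write $\sigma v_0=\frac1p(n_0',\gamma m_0')$, and let $\psi'$ be obtained from $\psi$ by replacing $(m_0,n_0)$ with $(m_0',n_0')$. Then the two pairs are congruent modulo $Q$, the polynomial $\psi'$ is admissible, and
 $$
 \rho(N_{\psi'})-\rho(N_\psi)=\pm4R(\sigma),
 $$
with a sign independent of $\sigma$. Every value of $R$ is attained at such an element $\sigma$.
\end{proposition}

\begin{proof}
We have $p(\sigma v_0-v_0)\in12\gamma Q^2\ZZ^2$, so $m_0'$ and $n_0'$ are integers congruent to $m_0$ and $n_0$ modulo $Q$. As $\sigma v_0$ is primitive in $\Lambda$ and $p\nmid n_0'$, we get $\gcd(\gamma m_0',n_0')=1$. The vector $\sigma v_0$ is the sum of a positive multiple of $v_0$ and a non-negative multiple of $e_-$ or $e_+$, with integer coefficients. So $n_0'\geq n_0$, and the new slope has the same position among the slopes as the old one. Thus $\psi'$ is admissible.

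Choose the subdivision for $X'$ to agree with that for $X$ outside the cone spanned by $e_-$ and $e_+$. The multiplicities of the common curves, and the forms $\ell_\pm$, are the same for $\psi$ and $\psi'$ modulo $Q$. Let $\theta=j/p+\omega$ and $\lambda_\pm=\theta\ell_\pm$. Let $\fB_-$ be the pair of consecutive vectors ending with $e_-$, let $\fB_+$ be the pair starting with $e_+$, and let $\fB=(e_-,v_0)$. By (\ref{eq:step}),
 $$
 T_X(\theta)=\big(A_{\lambda_-}^{\fB}-A_{\lambda_-}^{\fB_-}\big)+\big(A_{\lambda_+}^{\fB_+}-A_{\lambda_+}^{\fB}\big)+\cdots,
 $$
where the omitted terms are the same for $X$ and $X'$. The formula for $X'$ is obtained by replacing $\fB$ with a basis $(\sigma e_-+l\sigma v_0,\sigma v_0)$, for some $l\in\ZZ$. By (\ref{eq:twist}) and (\ref{eq:bend}), the value of $l$ does not matter. Therefore
 $$
 T_{X'}(\theta)-T_X(\theta)=\Pi_{\lambda_-}(\sigma)-\Pi_{\lambda_+}(\sigma),
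 $$
and Proposition \ref{prop:plumbing} gives the formula for $\rho$.

Finally, consider the transvections $\sigma_l(v)=v+l\det(v_0,v)\,v_0$, where the determinant is taken in a basis of $\Lambda$ and $l$ is a multiple of the level. They lie in $\Gamma$, and $R(\sigma_l)=0$ by (\ref{eq:twist}) and (\ref{eq:bend}). Let $\sigma\in\Gamma$ be arbitrary. If $\det(v_0,\sigma v_0)=0$, then $\sigma v_0=v_0$. Otherwise $\sigma_l\sigma v_0$ lies in the required cone when $l$ is large and has the right sign, and $R(\sigma_l\sigma)=R(\sigma)$.
\end{proof}

\begin{proposition}\label{prop:onto}
The homomorphism $R:\Gamma\to\ZZ^{(p-1)/2}$ is surjective.
\end{proposition}

\begin{proof}
Suppose that it is not. Then there are a prime $\mathfrak l$ and integers $c_j$, not all divisible by $\mathfrak l$, such that $\sum c_jR_j(\sigma)\equiv0\pmod{\mathfrak l}$ for all $\sigma\in\Gamma$.

Since $D_0$ is prime to $Q$, there is a vector $e'\in e_-+\ZZ v_0$ with $\ell_+(e')\equiv rs\pmod Q$. By (\ref{eq:bend}), $\ell_-(e')\equiv rs\pm p$ is prime to $Q$. Complete $e'$ to a positive basis $(e,e')$, use it to identify $\Gamma$ with a subgroup of $\SL_2(\ZZ)$, and write $g_\lambda=g_{\lambda(e'),-\lambda(e)}$. Put
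 $$
 U=\prod_{j,\omega}\left(\frac{g_{(j/p+\omega)\ell_-}}{g_{(j/p+\omega)\ell_+}}\right)^{c_j\epsilon(\omega)}.
 $$
The periods of $\frac1{2\pi}\arg U$ are the numbers $\sum c_jR_j(\sigma)$. Hence $U^{1/\mathfrak l}$ is a modular function for $\Gamma$, holomorphic on the upper half plane.

Let $\mathsf q=q^{1/Q}$, and let $\mathcal O$ be the ring of integers of $\QQ(e^{2\pi i/Q})$. The elements $j/p+\omega$ have order $Q$, and they are distinct up to sign because $1\leq j\leq(p-1)/2$. So (\ref{eq:siegel}) shows that $U$ is a power of $q$ times $U_-U_+$, where
 $$
 U_-=\prod_{\gcd(l,Q)=1}(1-\xi_l\,\mathsf q^l)^{b_l},\qquad U_+\in1+\mathsf q^{rs}\mathcal O[[\mathsf q^{rs}]] .
 $$
Here the $\xi_l$ are roots of unity, each $b_l$ is one of the numbers $\pm c_j$, and every $j$ occurs.

Multiplying $U^{1/\mathfrak l}$ by a power of the discriminant form, we get a cusp form for a congruence subgroup, with coefficients in $\QQ(e^{2\pi i/Q})$. These have bounded denominators \cite[Theorem 3.52]{Sh}. So the power series $(U_-U_+)^{1/\mathfrak l}$ has bounded denominators, and by Gauss' lemma it lies in $\mathcal O[[\mathsf q]]$. Let $l$ be the least index such that $\mathfrak l\nmid b_l$. Dividing by the factors of $U_-^{1/\mathfrak l}$ with smaller index, which are units of $\mathcal O[[\mathsf q]]$, we obtain
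 $$
 \Big(1-\frac{b_l}{\mathfrak l}\,\xi_l\,\mathsf q^l+O(\mathsf q^{l+1})\Big)\,U_+^{1/\mathfrak l}\in\mathcal O[[\mathsf q]] .
 $$
As $rs\nmid l$, the coefficient of $\mathsf q^l$ is $-b_l\xi_l/\mathfrak l$. It does not lie in $\mathcal O$, a contradiction.
\end{proof}

Propositions \ref{prop:change} and \ref{prop:onto} together prove Theorem \ref{thm:rho}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fake lens spaces as links and as Sasakian manifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now answer Question \ref{q:main}.

\begin{theorem}\label{thm:main}
Let $p\geq11$. A smooth free action of $G$ on $S^5$ is a hypersurface action if and only if its Reidemeister torsion is cyclotomic.
\end{theorem}

What is still missing is a choice of weights that gives the right values of $\kappa$ and $\nu$.

\begin{proposition}\label{prop:weights}
Let $p\geq11$, $k,\mu\in\FF_p^*$ and $\nu\in\FF_p$. Then there are $a,b,c,d\in\FF_p^*$ such that $abc=k$ and $a^2+b^2+c^2+\mu d^2=\nu$.
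\end{proposition}

\begin{proof}
Suppose first that $p\geq17$. Choose $c\neq0$ with $c^2(\nu-c^2)^2\neq4k^2$; at most six values are excluded. The curve
 $$
 \mu y^2=-a^4+(\nu-c^2)a^2-k^2/c^2
 $$
has genus one, so by Hasse's theorem its smooth model has at least $p+1-2\sqrt p>8$ points. At most $8$ of them have $a=0$, $a=\infty$ or $y=0$. Any other point gives a solution, with $b=k/(ac)$ and $d=y/a$.

For $p=11,13$, let $\mathcal T$ be the set of sums of three squares whose product is $k^2$. It is enough to see that every translate of $\mathcal T$ contains both a non-zero square and a non-square. By scaling, we may assume that $k^2=1$ if $p=11$, and that $k^2\in\{1,3,9\}$ if $p=13$.

For $p=11$, the triples $(1,1,1)$, $(1,3,4)$, $(1,5,9)$, $(3,3,5)$, $(4,4,9)$, $(3,9,9)$ give $\{0,3,4,6,8,10\}\subset\mathcal T$. This set does not contain three consecutive residues. So it is not a translate of $\{0,1,3,4,5,9\}$ or of $\{0,2,6,7,8,10\}$, as required.

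For $p=13$, the set $\mathcal T$ is stable under multiplication by $3$. If $k^2=1$ we use $(1,1,1)$, $(1,-1,-1)$, $(1,4,10)$, and if $k^2=3$ we use $(1,1,3)$, $(-1,-1,3)$, $(1,-1,-3)$. In both cases we get $9$ elements of $\mathcal T$, and more than $7$ suffice. If $k^2=9$, the triples $(1,1,9)$ and $(1,-1,-9)$ give $\{4,7,8,10,11,12\}\subset\mathcal T$. A translation taking this set into $\{0,1,3,4,9,10,12\}$ or into $\{0,2,5,6,7,8,11\}$ must send $11$ to $0$ in the first case, and to $6$ or $7$ in the second. In the first case the image contains $6$, and in the second it contains $3$. So there is no such translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is necessary by Theorem \ref{thm:obstruction}. Conversely, let $N$ be a fake lens space with cyclotomic torsion. By Dirichlet's theorem, we can choose distinct primes $r,s\geq5$, each of which generates $\cC$. Proposition \ref{prop:weights}, with $\mu=s^{-2}-1$, gives $a,b,c,d$ such that
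 $$
 \kappa(N)=abc/s,\qquad \nu(N)=a^2+b^2+c^2+(d/s)^2-d^2 .
 $$
Replacing $\chi$ by $\chi^d$, we may assume that $d=1$. We apply the construction of Section \ref{sec:torsion} to $a,b,c,r,s$. By Propositions \ref{prop:kappa-nu} and \ref{prop:all-torsions}, there is an admissible $\psi$ such that $N_\psi$ has the same invariants $\kappa$, $\nu$ and $\Delta$ as $N$. Orient $N$ so that $[N]=[N_\psi]$. By Theorem \ref{thm:classification}(3), $\rho(N)-\rho(N_\psi)\in4\ZZ^{(p-1)/2}$. Theorem \ref{thm:rho} provides an admissible $\psi'$ with $\rho(N_{\psi'})=\rho(N)$. The torsion and the fundamental class are unchanged, by Propositions \ref{prop:torsion} and \ref{prop:leray}. By Theorem \ref{thm:classification}(2), the given action is the one on the link of $f_0+\psi'$.
\end{proof}

\begin{corollary}\label{cor:class-number}
Let $p\geq11$. All smooth free actions of $G$ on $S^5$ are hypersurface actions if and only if $h_p^+=1$. In that case, and in particular for $11\leq p\leq151$, every $5$-dimensional fake lens space with fundamental group $G$ is the link of a normal isolated singularity.
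\end{corollary}

\begin{proof}
The cyclotomic units have index $h_p^+$ in the units of $\ZZ[\zeta]$ \cite[Theorem 8.2]{Wa}, and every unit occurs by Theorem \ref{thm:classification}(1). The orbit space of a hypersurface action is the link of $Y/G$. The equality $h_p^+=1$ for $p\leq151$ is proved in \cite{Mi}.
\end{proof}

When $\gamma=1$ and $\psi$ has a single factor, our singularities are weighted homogeneous. This gives the result on Sasakian structures.

\begin{theorem}\label{thm:brieskorn}
Let $p\geq5$, and let $N$ be a fake lens space with the same torsion and the same Pontryagin class as a lens space. Then $N$ is diffeomorphic to the quotient of a Brieskorn sphere $\Sigma(m,n,r,s)$, with pairwise coprime exponents, by the subgroup of order $p$ of its circle action. Moreover, $N$ admits a negative quasi-regular Sasakian structure.
\end{theorem}

\begin{proof}
Write the lens space as $L(b,1/r,1/s)$, with distinct primes $r,s\geq5$. Apply the construction of Section \ref{sec:torsion} with $a=1$, $c=1/r$, $\gamma=1$, and an admissible $\psi=x^m-y^n$. Now $x,y,u,t$ are coordinates on $\CC^4$, and $f=x^m-y^n+u^r+t^s$. The sphere $M_0$ is linear, with weights $1,b,1/(rs)$. So (\ref{eq:torsion}) becomes
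 $$
 \Delta(N_\psi)=\frac{(1-\zeta)(1-\zeta^{1/b})(1-\zeta^{rs})}{\Phi(\zeta)}=(1-\zeta^{1/b})(1-\zeta^r)(1-\zeta^s)=\Delta(N).
 $$
By Proposition \ref{prop:kappa-nu}, also $\kappa(N_\psi)=\kappa(N)$ and $\nu(N_\psi)=\nu(N)$. As in the proof of Theorem \ref{thm:main}, we can change $(m,n)$ so that $N_\psi$ is diffeomorphic to $N$.

The exponents are pairwise coprime by admissibility. The weights of $G$ are $1/m,1/n,1/r,1/s$, so $G$ is contained in the circle action, and it preserves the standard Sasakian structure of the link. By Definition \ref{def:admissible}(3), $m$ and $n$ are greater than $r$. Hence $\frac1m+\frac1n+\frac1r+\frac1s<1$, which means that this structure is negative \cite[Chapter 9]{BG}.
\end{proof}

\begin{remark}
The hypothesis $p\geq11$ in Theorem \ref{thm:main} is used only in Proposition \ref{prop:weights}. For $p=5,7$ the proof applies to those pairs $(\kappa,\nu)$ for which the weights exist. Some pairs are missed, and we do not decide Question \ref{q:main} for them.
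\end{remark}

The proof of Theorem \ref{thm:obstruction} depends on the Milnor fibration of the ambient sphere, so it does not apply to arbitrary singularities. This leaves the following part of Question \ref{q:links} open.

\begin{question}
Can a fake lens space whose torsion is not cyclotomic be the link of an isolated singularity?
\end{question}

\begin{thebibliography}{BPW}

\bibitem[At]{At} M. F. Atiyah, {\it The logarithm of the Dedekind $\eta$-function}, Math. Ann. 278 (1987), 335--380.

\bibitem[AS]{AS} M. F. Atiyah, I. M. Singer, {\it The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem[BG]{BG} C. P. Boyer, K. Galicki, {\it Sasakian Geometry}, Oxford Univ. Press, 2008.

\bibitem[Bri]{Bri} E. Brieskorn, {\it Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966), 1--14.

\bibitem[BPW]{BPW} W. Browder, T. Petrie, C. T. C. Wall, {\it The classification of free actions of cyclic groups of odd order on homotopy spheres}, Bull. Amer. Math. Soc. 77 (1971), 455--459.

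\bibitem[Bru]{Bru} F. Brunault, {\it Regulators of Siegel units and applications}, J. Number Theory 163 (2016), 542--569; arXiv:1504.08127.

\bibitem[D]{D} A. H. Durfee, {\it Neighborhoods of algebraic sets}, Trans. Amer. Math. Soc. 276 (1983), 517--530.

\bibitem[DH]{DH} A. H. Durfee, R. M. Hain, {\it Mixed Hodge structures on the homotopy of links}, Math. Ann. 280 (1988), 69--83.

\bibitem[GT1]{GT1} H. Geiges, C. B. Thomas, {\it Contact topology and the structure of $5$-manifolds with $\pi_1=\ZZ_2$}, Ann. Inst. Fourier 48 (1998), 1167--1188.

\bibitem[GT2]{GT2} H. Geiges, C. B. Thomas, {\it Contact structures, equivariant spin bordism, and periodic fundamental groups}, Math. Ann. 320 (2001), 685--708.

\bibitem[HZ]{HZ} F. Hirzebruch, D. Zagier, {\it The Atiyah--Singer Theorem and Elementary Number Theory}, Publish or Perish, 1974.

\bibitem[KN]{KN} L. H. Kauffman, W. D. Neumann, {\it Products of knots, branched fibrations and sums of singularities}, Topology 16 (1977), 369--393.

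\bibitem[Ka]{Ka} T. Kawasaki, {\it The index of elliptic operators over $V$-manifolds}, Nagoya Math. J. 84 (1981), 135--157.

\bibitem[Ko]{Ko} J. Koll\'ar, {\it Links of complex analytic singularities}, Surv. Differ. Geom. 18 (2013), 157--193.

\bibitem[KL]{KL} D. S. Kubert, S. Lang, {\it Modular Units}, Grundlehren Math. Wiss. 244, Springer, 1981.

\bibitem[MW]{MW} T. Macko, C. Wegner, {\it On the classification of fake lens spaces}, Forum Math. 23 (2011), 1053--1091.

\bibitem[Mi]{Mi} J. C. Miller, {\it Real cyclotomic fields of prime conductor and their class numbers}, Math. Comp. 84 (2015), 2459--2469.

\bibitem[M1]{M1} J. Milnor, {\it Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.

\bibitem[M2]{M2} J. Milnor, {\it Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[M3]{M3} J. Milnor, {\it Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

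\bibitem[O]{O} P. Orlik, {\it Smooth homotopy lens spaces}, Michigan Math. J. 16 (1969), 245--255.

\bibitem[Sh]{Sh} G. Shimura, {\it Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton Univ. Press, 1971.

\bibitem[W]{W} C. T. C. Wall, {\it Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem[Wa]{Wa} L. C. Washington, {\it Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
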